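\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\del}{\setminus}
\newcommand{\dd}{\mathrm d}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}

\title{The unavoidable subsets of binary affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a binary affine space is called \emph{nested} if it can be built in steps, each of which doubles the space and places the new half entirely inside or entirely outside the set.

We prove that, for fixed $k$ and all but $o(2^n)$ values of $m$, every $m$-element subset of $\bF_2^n$ induces each nested subset of $\bF_2^k$ on some flat, and that no other configuration has this property. In particular, some $k$-dimensional flat contains exactly $t$ points of the set, for each $0 \le t \le 2^k$. This proves a conjecture of Kov\'acs and Nagy. The proof also determines, over every prime field, the hereditary classes that have a higher-order regularity lemma in which the set nearly fills or nearly misses every atom.
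\end{abstract}

\maketitle

\section{Introduction}

This paper determines the configurations that occur in every subset of $\bF_2^n$ of a given size, for almost all sizes. As a consequence, we prove a conjecture of Kov\'acs and Nagy [\ref{kn}]. We begin with the terminology.

A \emph{$k$-flat} of $\bF_q^n$ is a translate of a $k$-dimensional subspace, and a \emph{hyperplane} is an $(n-1)$-flat. A set $A \subseteq \bF_q^n$ \emph{induces} a set $N \subseteq \bF_q^k$ if there is an injective affine map $\varphi \colon \bF_q^k \to \bF_q^n$ with $\varphi^{-1}(A) = N$. For $N \subseteq \bF_2^k$, we write $\rho(n;N)$ for $2^{-n}$ times the number of integers $m \in [0,2^n]$ such that every $m$-element subset of $\bF_2^n$ induces $N$.

A subset $N$ of an affine space is \emph{nested} if the space is a single point, or if there is a hyperplane $H$ such that $N \cap H$ is nested in $H$, and $N$ contains either all or none of the points outside $H$. Our main theorem is the following zero-one law.

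\begin{theorem}\label{main}
Let $N \subseteq \bF_2^k$.
\begin{itemize}
\item If $N$ is nested, then $\rho(n;N) \to 1$ as $n \to \infty$.
\item If $N$ is not nested, then $\rho(n;N) = 0$ for all $n$.
\end{itemize}
\end{theorem}

Nested sets are central to the structure theorem of Nelson and Nomoto [\ref{nn}] for $I_4$-free, triangle-free binary matroids. The set $\{1\} \times N \subseteq \bF_2^{k+1}$ is an affine matroid, and it is $I_4$-free when no $3$-flat meets $N$ in an affine basis of that flat. The affine case of their theorem says that this happens exactly when $N$ is nested; the two ways of adding a half-space are their $0$-expansions and $1$-expansions. So Theorem \ref{main} says that the unavoidable configurations are precisely the $I_4$-free ones.

We will obtain Theorem \ref{main} by locating the exceptional sizes. A \emph{dyadic rational} is a rational number whose denominator is a power of $2$.

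\begin{theorem}\label{holes}
Let $k \ge 0$, and let $\alpha \in [0,1]$ be a number that is not a dyadic rational. There exists $\delta > 0$ such that every set $A \subseteq \bF_2^n$ with $\left| 2^{-n}|A| - \alpha \right| < \delta$ induces every nested subset of $\bF_2^k$.
\end{theorem}

The support of a polynomial of degree less than $k$ meets every $k$-flat in an even number of points. Theorem \ref{holes} therefore contains the binary case of Lovett's theorem [\ref{lovett}] on holes in the weight distribution of Reed--Muller codes.

The reason for the dyadic rationals is a structure theorem that holds for every prime $p$. A \emph{staircase of dimension $k$} is a set of nonzero vectors of $\bF_p^k$ of one of the following two kinds:
\begin{itemize}
\item the vectors whose last nonzero coordinate is in an odd position, or
\item the vectors whose last nonzero coordinate has its value in $S$, where $S$ is a nonempty proper subset of $\bF_p \del \{0\}$.
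\end{itemize}
Only the first kind exists when $p=2$. The second kind with $S = \{1\}$ is an example of Green and Sanders [\ref{gs}]. A class $\cP$ of subsets of the spaces $\bF_p^n$ is \emph{hereditary} if it contains every set induced by one of its members. A \emph{factor} is a group of polynomials, and its \emph{atoms} are their common level sets; see Section \ref{prelim} for the precise definitions.

\begin{theorem}\label{structure}
For a prime $p$ and a hereditary class $\cP$, the following are equivalent.
\begin{enumerate}
\item\label{s1} For some $k$, no staircase of dimension $k$ belongs to $\cP$.
\item\label{s2} There exists $d$ such that, for every function $\eta \colon \bN \to (0,1)$, there exists $C$ with the following property. For each $A \in \cP$ there is an $\eta(|\Gamma|)$-uniform factor $\Gamma$, of degree at most $d$ and with $|\Gamma| \le C$, such that the density of $A$ on every atom of $\Gamma$ is at most $\eta(|\Gamma|)$ or at least $1-\eta(|\Gamma|)$.
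\end{enumerate}
\end{theorem}

The point of (\ref{s2}) is that no atom is exceptional. For stable sets, conclusions of this type with $d=1$ are due to Terry and Wolf [\ref{tw}] and to Conant, Pillay and Terry [\ref{cpt}]. Terry and Wolf [\ref{tw2}] also study exceptional atoms of quadratic factors, and the role of the Green--Sanders example there.

Our starting point is the argument of [\ref{nn}], in which an excluded configuration forces a hyperplane with one side entirely inside or outside the set; this side is then removed, and the process is repeated. We run that process backwards, adding one side at a time. The proof has two parts. In Section \ref{uniform} we show that almost all flats inside an atom of a uniform factor have the same number of extensions to a larger flat with prescribed atoms. In Section \ref{wild} we consider a set that no factor describes. Every factor then has an atom on which the set is still not described. We find a small configuration in this atom by induction, and use other atoms to expand it. The analytic tools are the theorems of Tao and Ziegler [\ref{tz}], as developed by Bhattacharyya, Fischer, Hatami, Hatami and Lovett [\ref{bfhhl}]. The argument uses compactness, and gives no rate of convergence in Theorem \ref{main}.

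We end with the conjecture that motivated this work. A \emph{$[k,t]$-flat} of $A$ is a $k$-flat that contains exactly $t$ points of $A$. Let $\rho(n;k,t)$ be $2^{-n}$ times the number of $m \in [0,2^n]$ such that every $m$-element subset of $\bF_2^n$ has a $[k,t]$-flat. This is the geometric analogue of a quantity introduced for graphs by Erd\H{o}s, F\"uredi, Rothschild and S\'os [\ref{efrs}].

\begin{conjecture}[{[\ref{kn}]}]\label{knconj}
For all $k \ge 1$ and $0 \le t \le 2^k$, we have $\lim_{n \to \infty} \rho(n;k,t) = 1$.
\end{conjecture}

Kov\'acs and Nagy proved this for $k \le 2$ and for $t \in \{0,2^{k-1},2^k\}$. They also gave positive lower bounds on $\rho(n;k,t)$ for values of $t$ of the form $2^a$ or $3 \cdot 2^a$. The smallest case left open was $(k,t) = (3,1)$, for which [\ref{kovacs}] and [\ref{kn2}] construct many exceptional sizes. Since $\bF_2^k$ has nested subsets of every size, Theorem \ref{main} proves the conjecture in full. We also show, in Proposition \ref{larger}, that the corresponding statement is false over every other finite field.

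\section{Preliminaries}\label{prelim}

Throughout, $p$ is a prime and $\bF = \bF_p$. We write $e_1, e_2, \dotsc$ for the standard basis vectors, and $e(\theta)$ for $\exp(2\pi i \theta)$.

\subsection*{Nested and layered sets} The following two properties of nested sets hold over any finite field.

\begin{lemma}\label{nested}
The sizes of the nested subsets of $\bF_q^k$ are the numbers $c_0 + (q-1)\sum_{s=1}^k c_s q^{s-1}$ with $c_0, \dotsc, c_k \in \{0,1\}$. Every set induced by a nested set is nested.
\end{lemma}

\begin{proof}
Both statements are proved by induction on the dimension, and the first is immediate. Let $N$ be nested, with $H$ as in the definition, and let $F$ be a flat. If $F \subseteq H$, then induction applies. If $F \cap H = \varnothing$, then $N \cap F$ is $\varnothing$ or $F$, and both are nested. Otherwise $F \cap H$ is a hyperplane of $F$, and it shows that $N \cap F$ is nested, since $N \cap F \cap H$ is nested by induction.
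\end{proof}

A set $N \subseteq \bF^k$ is \emph{layered} if, for $x \ne 0$, whether $x \in N$ depends only on the position and the value of the last nonzero coordinate of $x$. (Colourings of a similar kind appear in [\ref{ftz}].) The \emph{type} of $N$ is the sequence $(1_N(0), 1_N(e_1), \dotsc, 1_N(e_k))$. When $p=2$, there is exactly one layered set of each type, and the nested sets are the images of the layered sets under invertible affine maps.

\begin{lemma}\label{staircase}
Let $k \ge 1$ and $K = k(k+1)2^{p-1}$. Every layered set $N \subseteq \bF^K$ of type $(0,1,0,1,\dotsc)$ induces a staircase of dimension $k$.
\end{lemma}

\begin{proof}
Let $S_s = \{\lambda \ne 0 : \lambda e_s \in N\}$, so $1 \in S_s$ exactly when $s$ is odd. Call $s$ \emph{plain} if $S_s$ is $\varnothing$ or $\bF \del \{0\}$. If $k+1$ consecutive indices are plain, then choose $k$ consecutive ones among them of which the first is odd. Otherwise at least $k2^{p-1}$ indices are not plain, and we choose $k$ of these with the same set $S_s$. In each case $N$ induces a staircase on the span of the chosen vectors $e_s$.
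\end{proof}

\subsection*{Polynomials and factors} For a function $R \colon \bF^n \to \bR/\bZ$, let $\partial_y R(x) = R(x+y)-R(x)$. We call $R$ a \emph{polynomial of degree at most $d$} if $R(0) = 0$ and $\partial_{y_1} \dotsm \partial_{y_{d+1}} R = 0$ for all $y_1, \dotsc, y_{d+1}$. These are the non-classical polynomials of [\ref{tz}], normalised to vanish at $0$. They satisfy $p^d R = 0$ (see [\ref{tz}], Lemma 1.7), and every nonzero polynomial has degree at least $1$.

If $R$ has degree at most $D$, where $D \ge 1$, then $\partial_{y_1} \dotsm \partial_{y_D}R$ is a constant function. We denote its value by $\dd^D R(y)$, where $y = (y_1, \dotsc, y_D)$. This value is additive in each $y_i$, so $p \cdot \dd^D R = 0$. The function $\dd^D R$ is zero if and only if $R$ has degree less than $D$.

We write $\|f\|_{U^D}$ for the Gowers norm of a function $f \colon \bF^n \to \mathbb C$. It satisfies the triangle inequality, is nondecreasing in $D$, and has $\|f\|_{U^1} = |\bE f|$. It is unchanged when $f$ is multiplied by $e(R)$ with $\deg R < D$. If $\deg R \le D$, then $\|e(R)\|_{U^D}^{2^D} = \bE_y\, e(\dd^D R(y))$.

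A \emph{factor of degree at most $d$} is a group $\Gamma$ of polynomials of degree at most $d$; its order is a power of $p$. Each homomorphism $a \colon \Gamma \to \bR/\bZ$ defines the set $\{x : R(x) = a(R) \text{ for all } R \in \Gamma\}$, which we also call $a$. The nonempty sets of this form are the \emph{atoms} of $\Gamma$, and they partition $\bF^n$. By orthogonality of characters,
\begin{equation}\label{atom}
1_a(x) = \frac{1}{|\Gamma|}\sum_{R \in \Gamma} e\big(R(x) - a(R)\big).
\end{equation}
We write $f_\Gamma$ for the function obtained by averaging $f$ over each atom. A factor $\Gamma'$ \emph{refines} $\Gamma$ if each atom of $\Gamma'$ lies in an atom of $\Gamma$. We say that $\Gamma$ is \emph{$\eta$-uniform} if $\|e(R)\|_{U^{\deg R}} \le \eta$ for every nonzero $R \in \Gamma$.

We need three known theorems. The first is the inverse theorem for the Gowers norms.

\begin{theorem}[{[\ref{tz}]}]\label{inverse}
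For all $d \ge 1$ and $\eta > 0$ there exists $c > 0$ such that, if $f \colon \bF^n \to [-1,1]$ has $\|f\|_{U^{d+1}} \ge \eta$, then $|\bE f e(-R)| \ge c$ for some polynomial $R$ of degree at most $d$.
\end{theorem}

The second is the polynomial regularity lemma, combined with the theorem of Tao and Ziegler that polynomials of high rank have small Gowers norm.

\begin{theorem}[{[\ref{tz}]; [\ref{bfhhl}], Section 2}]\label{regularity}
For all $d, C \ge 1$ and every function $\eta \colon \bN \to (0,1)$, there exists $C'$ such that every factor of degree at most $d$ and order at most $C$ is refined by an $\eta(|\Gamma|)$-uniform factor $\Gamma$ of degree at most $d$ and order at most $C'$.
\end{theorem}

The third is the generalised von Neumann inequality.

\begin{theorem}[{[\ref{gt}]; see also [\ref{bfhhl}], Section 1}]\label{vonneumann}
Let $m \ge 2$, and let $\ell_1, \dotsc, \ell_m$ be linear forms over $\bF$ in variables $x_1, \dotsc, x_r$, none of which is a multiple of another. For all $f_1, \dotsc, f_m \colon \bF^n \to [-1,1]$,
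\[ \Big| \bE_{x_1, \dotsc, x_r \in \bF^n} \prod_{i=1}^m f_i\big(\ell_i(x_1, \dotsc, x_r)\big) \Big| \le \min_i \|f_i\|_{U^{m-1}}. \]
\end{theorem}

\subsection*{Limits} To suppress error terms, we fix a non-principal ultrafilter on $\bN$, and a sequence $G = (G_\nu)$ of spaces $G_\nu = \bF^{n_\nu}$ with $n_\nu \to \infty$. We say that \emph{most} $\nu$ have a property if those that do form a member of the ultrafilter.

A \emph{point}, \emph{set} or \emph{function} on $G$, or on a power of $G$, is a sequence of such objects, one for each $\nu$. Real and complex functions are required to be bounded uniformly in $\nu$. An identity or containment between such objects is asserted for most $\nu$. Averages over all variables, densities and norms are the limits along the ultrafilter of the corresponding finite quantities. In particular, the \emph{measure} $\mu(Y)$ of a set $Y$ is its limiting density.

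A \emph{factor on $G$} is a sequence of factors $\Gamma_\nu$ of bounded order and degree. Up to degree-preserving isomorphism there are finitely many possibilities for $\Gamma_\nu$, so we may identify most of them with a single finite group $\Gamma$. The function $f_\Gamma$ is computed separately for each $\nu$. We call $\Gamma$ \emph{uniform} if $\|e(R)\|_{U^{\deg R}} = 0$ for every nonzero $R \in \Gamma$. By (\ref{atom}), each atom of a uniform factor has measure $1/|\Gamma|$.

The next two lemmas are standard limiting forms of Theorems \ref{regularity} and \ref{inverse}.

\begin{lemma}\label{refine}
Every factor on $G$ of degree at most $d$ is refined by a uniform factor of degree at most $d$.
\end{lemma}

\begin{proof}
Let $\theta_\nu(c)$ be the least $\theta \ge 0$ such that the given factor on $G_\nu$ has a $\theta$-uniform refinement of order $c$ and degree at most $d$, and put $\theta_\nu(c) = 1$ if there is no such refinement. Let $\theta(c)$ be the limit of $\theta_\nu(c)$. We are done if $\theta(c) = 0$ for some $c$. If not, apply Theorem \ref{regularity} with $\eta(c) = \theta(c)/2$. This gives a single $c \le C'$ with $\theta_\nu(c) \le \theta(c)/2$ for most $\nu$, a contradiction.
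\end{proof}

\begin{lemma}\label{decompose}
Let $f \colon G \to [0,1]$, let $\Gamma_0$ be a factor of degree at most $d$, and let $\delta > 0$. Then $\Gamma_0$ is refined by a uniform factor $\Gamma$ of degree at most $d$ such that, for every $\eta > 0$, there exists $g \colon G \to [0,1]$ with
\[ \|g - f_\Gamma\|_2 \le \delta \quad \text{and} \quad \|f-g\|_{U^{d+1}} \le \eta. \]
\end{lemma}

\begin{proof}
Let $\sigma$ be the supremum of $\|f_\Gamma\|_2^2$ over all factors $\Gamma$ on $G$ of degree at most $d$. This quantity does not decrease under refinement, and two factors are both refined by their sum. So Lemma \ref{refine} gives a uniform $\Gamma$ that refines $\Gamma_0$ and has $\|f_\Gamma\|_2^2 > \sigma - \delta^2$.

Given $\eta$, take $c$ from Theorem \ref{inverse}, choose $\Gamma' \supseteq \Gamma$ of degree at most $d$ with $\|f_{\Gamma'}\|_2^2 > \sigma - c^2$, and let $g = f_{\Gamma'}$. Pythagoras' theorem gives $\|g-f_\Gamma\|_2 \le \delta$. Suppose that $\|f-g\|_{U^{d+1}} > \eta$. Then $|\bE (f-g)e(-R)| \ge c$ for some $R$ of degree at most $d$. If $\Gamma''$ is generated by $\Gamma'$ and $R$, it follows that $\|f_{\Gamma''}-g\|_2 \ge c$. Hence $\|f_{\Gamma''}\|_2^2 \ge \|g\|_2^2 + c^2 > \sigma$, which is impossible.
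\end{proof}

\section{Uniform factors}\label{uniform}

Throughout this section, $\Gamma$ is a uniform factor on $G$. An \emph{affine combination} of some variables is a linear combination whose coefficients lie in $\bF$ and sum to $1$. For $X = (x_0, \dotsc, x_j) \in G^{j+1}$, $z \in G$, $v \in \bF^j$ and $\lambda \in \bF$, we write
\[ X(v) = x_0 + \sum_{s=1}^j v_s(x_s-x_0) \quad \text{and} \quad \ell_{v,\lambda}(X,z) = X(v) + \lambda(z-x_0). \]
The $\ell_{v,\lambda}$ are the $p^{j+1}$ affine combinations of $x_0, \dotsc, x_j, z$. We say that $X$ \emph{lies in} a set if the set contains $X(v)$ for all $v$. A \emph{line of atoms} is a sequence $(a_\lambda : \lambda \in \bF)$ of atoms for which there are points $x^*,z^*$, not necessarily distinct, with $x^* + \lambda(z^*-x^*) \in a_\lambda$ for all $\lambda$. Our aim is the following counting lemma.

\begin{lemma}\label{count}
Let $(a_\lambda)$ be a line of atoms of $\Gamma$, let $j \ge 0$, and let $Q \subseteq G^{j+1}$ be a set of tuples that lie in $a_0$. Let $W(X,z)$ be the indicator function of the condition that $\ell_{v,\lambda}(X,z) \in a_\lambda$ for all $v$ and $\lambda$. Then there exists $\kappa \ge |\Gamma|^{-p^{j+1}}$ such that
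\begin{enumerate}
\item\label{c1} $\bE\, 1_Q(X) W(X,z) = \kappa \mu(Q)$, and
\item\label{c2} if $\lambda \ne 0$, and $g$ is a function on $G$ whose average on $a_\lambda$ is $\bar g$, then $\bE\, 1_Q(X) W(X,z) g(\ell_{v,\lambda}(X,z)) = \kappa \mu(Q) \bar g$ for all $v$.
\end{enumerate}
\end{lemma}

A \emph{form} is a function $\Phi(x_0, \dotsc, x_r)$ that is a finite sum of terms $R(\ell(x_0, \dotsc, x_r))$, where $R \in \Gamma$ and $\ell$ is an affine combination. Part (\ref{f1}) of the next lemma is a version of the equidistribution theorem of [\ref{bfhhl}]. We include a proof, since part (\ref{f2}) comes from the same calculation.

\begin{lemma}\label{forms}
Forms have the following properties.
\begin{enumerate}
\item\label{f1} Every form $\Phi$ satisfies $\Phi = 0$ or $\bE\, e(\Phi) = 0$.
\item\label{f2} If a form $\Phi(x,z)$ is the sum of a function of $x$ and a function of $z$, then $\Phi(x,z) - S(z)$ does not depend on $z$, for some $S \in \Gamma$.
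\end{enumerate}
\end{lemma}

\begin{proof}
Use the variables $x = x_0$ and $h_s = x_s - x_0$ for $1 \le s \le r$. The affine combinations are then $x + \sum_s t_sh_s$ with $t \in \{0, \dotsc, p-1\}^r$. Translation by $h_s$ is the operator $1+\partial_{h_s}$, so the binomial theorem gives
\begin{equation}\label{normal}
\Phi = \sum_{\beta \in \{0, \dotsc, p-1\}^r} \partial_{h_1}^{\beta_1} \dotsm \partial_{h_r}^{\beta_r} R_\beta(x)
\end{equation}
for some $R_\beta \in \Gamma$. Write $|\beta| = \sum_s \beta_s$, and call $\beta$ \emph{active} if $R_\beta \ne 0$ and $\deg R_\beta \ge |\beta|$. The terms that are not active vanish.

We will take differences of these terms. Let $u^1, \dotsc, u^D \in \bZ^{r+1}$, and let $T$ be the composition of $D$ difference operators, the $i$th of which has the increment $(u^i_0y_i, \dotsc, u^i_ry_i)$ in the variables $(x,h_1, \dotsc, h_r)$. If $\deg R \le D$, then additivity of $\dd^D R$ shows that $T$ sends $R(x+\sum_s t_sh_s)$ to $w(t)\, \dd^D R(y)$, where
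\[ w(t) = \prod_{i=1}^D \Big(u^i_0 + \sum_{s=1}^r u^i_s t_s\Big). \]
Therefore, if $\deg R_\beta \le D$, then $T$ sends the $\beta$th term of (\ref{normal}) to
\begin{equation}\label{differenced}
(\Delta^\beta w)(0)\; \dd^D R_\beta(y),
\end{equation}
where $\Delta^\beta$ takes $\beta_s$ forward differences in $t_s$ for each $s$.

For (\ref{f1}), we may assume that some index is active. Let $D \ge 1$ be the largest degree of $R_\beta$ for an active $\beta$. Among the active indices attaining it, choose $\alpha$ with $|\alpha|$ minimal; then $|\alpha| \le D$. Let $T$ consist of $\alpha_s$ differences in $h_s$ for each $s$, and $D-|\alpha|$ differences in $x$, so that $w(t) = \prod_s t_s^{\alpha_s}$. Consider an active $\beta \ne \alpha$. If $\beta_s > \alpha_s$ for some $s$, then $\Delta^\beta w = 0$. Otherwise $|\beta| < |\alpha|$, so $\deg R_\beta < D$. In both cases (\ref{differenced}) is zero. Thus $T\Phi = \big(\prod_s \alpha_s!\big)\, \dd^D R_\alpha(y)$. The coefficient is prime to $p$, so it can be removed by rescaling $y_1$. Applying the Cauchy--Schwarz inequality once for each of the $D$ differences, we obtain
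\[ |\bE\, e(\Phi)|^{2^D} \le \bE_y\, e(\dd^D R_\alpha(y)) = \|e(R_\alpha)\|_{U^D}^{2^D} = 0. \]

For (\ref{f2}) we have $r=1$ and $h_1 = z-x$. The terms with $\beta \le 1$ sum to $(R_0-R_1)(x) + R_1(z)$. So it is enough to show that no $\beta \ge 2$ is active, since we can then take $S = R_1$. Suppose otherwise, and let $\Phi'$ be the sum of the active terms with $\beta \ge 2$. This is again a function of $x$ plus a function of $z$. Let $D$ be the largest degree of $R_\beta$ in these terms, and let $\alpha$ be the least index among them that attains it, so $2 \le \alpha \le D$.

Let $T$ consist of one difference in $x$ with $z$ fixed, $\alpha-1$ differences in $z$ with $x$ fixed, and $D-\alpha$ differences in $x$ and $z$ simultaneously. As $\alpha \ge 2$, we have $T\Phi' = 0$. On the other hand $w(t) = (1-t)t^{\alpha-1}$, which has degree $\alpha$. So (\ref{differenced}) gives $T\Phi' = -\alpha!\, \dd^D R_\alpha(y)$. This is not identically zero, because $\deg R_\alpha = D$ and $\alpha < p$. We have a contradiction.
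\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
For each of the $|\Gamma|^{p^{j+1}}$ families $(R_{v,\lambda})$ of members of $\Gamma$, put
\[ \Phi(X,z) = \sum_{v,\lambda} R_{v,\lambda}(\ell_{v,\lambda}(X,z)) \quad \text{and} \quad \Phi^* = \sum_{v,\lambda} a_\lambda(R_{v,\lambda}). \]
By (\ref{atom}), the function $W$ is the average of $e(\Phi - \Phi^*)$ over these families. Let $\kappa$ be the proportion of families for which $\Phi$ does not depend on $z$. The zero family is one of them, so $\kappa \ge |\Gamma|^{-p^{j+1}}$.

If $\Phi$ depends on $z$, then $\Phi(X,z)-\Phi(X,z')$ is a nonzero form. By Lemma \ref{forms}(\ref{f1}) we have $\bE_X|\bE_z\, e(\Phi)|^2 = 0$, so the family contributes nothing to $\bE\, 1_Q W$. Suppose that $\Phi$ does not depend on $z$. Take $x^*,z^*$ from the definition of a line of atoms, and let $X^* = (x^*, \dotsc, x^*)$. For $X \in Q$, both $X$ and $X^*$ lie in $a_0$, so
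\[ \Phi(X,z) = \Phi(X,x_0) = \sum_{v,\lambda} a_0(R_{v,\lambda}) = \Phi(X^*,x^*) = \Phi(X^*,z^*) = \Phi^*. \]
Hence $e(\Phi-\Phi^*) = 1$ whenever $X \in Q$. This proves (\ref{c1}).

In (\ref{c2}), only the values of $g$ on $a_\lambda$ matter. Using (\ref{c1}), we may subtract $g_\Gamma$ from $g$ and rescale, and so assume that $g_\Gamma = 0$ and $|g| \le 1$. Since $\lambda \ne 0$, we can replace the variable $z$ by $u = \ell_{v,\lambda}(X,z)$. Then $z$ is an affine combination of $X$ and $u$, so each $\Phi$ becomes a form $\Psi(X,u)$. It suffices to show that the quantity
\[ \xi = \bE_X \big| \bE_u\, g(u) e(\Psi(X,u)) \big|^2 \]
is zero. Consider the form
\[ \Theta = \Psi(X,u) - \Psi(X,u') - \Psi(X',u) + \Psi(X',u'). \]
Expanding the square in $\xi$ and applying the Cauchy--Schwarz inequality in $(u,u')$ gives $\xi^2 \le \bE\, e(\Theta)$. By Lemma \ref{forms}(\ref{f1}), we may therefore assume that $\Theta = 0$. This means that $\Psi(X,u) = \Psi_1(X) + \Psi_2(u)$ for some functions $\Psi_1,\Psi_2$. Lemma \ref{forms}(\ref{f2}), applied to $\Psi(x, \dotsc, x,u)$, shows that $\Psi_2$ differs from a member of $\Gamma$ by a constant. So $e(\Psi_2)$ is constant on atoms. As $g_\Gamma = 0$, it follows that $\xi = 0$.
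\end{proof}

\section{The wild case}\label{wild}

This section is devoted to the following dichotomy, from which all three theorems of the introduction will be derived.

\begin{theorem}\label{dichotomy}
Let $k \ge 0$ and $d = 2p^k$. For every set $A \subseteq G$, either
\begin{itemize}
\item there is a uniform factor of degree at most $d$ such that $A$ has density $0$ or $1$ on each of its atoms, or
\item $A$ induces a layered subset of $\bF^k$ of every type.
\end{itemize}
\end{theorem}

Fix $k$, $d$ and $A$ as above. All factors in this section have degree at most $d$. Write $f = 1_A$, and let $A^{(1)} = A$ and $A^{(0)} = G \del A$. Likewise, for a function $g$, let $g^{(1)} = g$ and $g^{(0)} = 1-g$.

A set $U \subseteq G$ is \emph{tame} if there is a factor such that, for each of its atoms $a$, one of the sets $U \cap a \cap A^{(0)}$ and $U \cap a \cap A^{(1)}$ has measure zero. Otherwise $U$ is \emph{wild}. We need two observations. First, the trivial factor shows that a wild set meets both $A^{(0)}$ and $A^{(1)}$ in positive measure. Second, if $U$ is wild and $\Gamma$ is any factor, then $U \cap b$ is wild for some atom $b$ of $\Gamma$. Indeed, if all these sets were tame, then the sum of $\Gamma$ and the finitely many factors that witness this would show that $U$ is tame.

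We say that a tuple $X \in G^{j+1}$ \emph{shows} a set $N \subseteq \bF^j$ if $N = \{v : X(v) \in A\}$. The next lemma builds a layered set by successive expansions. Its second observation is used to find a place for the smaller configuration, and Lemma \ref{count} is used to expand it.

\begin{lemma}\label{expand}
Let $0 \le j \le k$, let $c_0, \dotsc, c_j \in \{0,1\}$, and let $U$ be a wild atom of a uniform factor $\Gamma_0$. Then there is a layered set $N \subseteq \bF^j$ of type $(c_0, \dotsc, c_j)$ such that the tuples that lie in $U$ and show $N$ have positive measure in $G^{j+1}$.
\end{lemma}

\begin{proof}
For $j=0$, this says that $\mu(U \cap A^{(c_0)}) > 0$, which we have observed. Suppose that $j < k$, and that the lemma holds for $j$ and all choices of $U$ and $\Gamma_0$. We prove it for $j+1$. Let $c = c_{j+1}$, and define the positive numbers
\[ \alpha = \frac{\mu(U \cap A^{(c)})}{2\mu(U)}, \qquad m = (p-1)p^j, \qquad \gamma = \frac{\alpha^m}{2m}, \qquad \delta = \frac{\alpha\gamma\mu(U)}{p}. \]
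Note that $\alpha \le 1/2$.

The order of the following choices is important. First apply Lemma \ref{decompose} to $f$, $\Gamma_0$ and $\delta$, obtaining a uniform factor $\Gamma$. Since $\Gamma$ refines $\Gamma_0$, it has a wild atom $b \subseteq U$. By induction, there are a layered set $N' \subseteq \bF^j$ of type $(c_0, \dotsc, c_j)$ and a set $Q \subseteq G^{j+1}$ of positive measure whose members lie in $b$ and show $N'$. Next choose $\eta > 0$ with
\begin{equation}\label{eta}
m\sqrt{\eta} < \tfrac12 \alpha^m |\Gamma|^{-p^{j+1}} \mu(Q).
\end{equation}
Finally, let $g$ be the function given by Lemma \ref{decompose} for this $\eta$.

Call an atom of $\Gamma$ \emph{good} if the average of $|g-f_\Gamma|$ on it is at most $\gamma$, and \emph{rich} if $A^{(c)}$ has density at least $\alpha$ on it.

\begin{claim}\label{line}
There is a line of atoms $(a_\lambda)$ of $\Gamma$, all contained in $U$, such that $a_0 = b$, the atom $a_1$ is rich, and $a_\lambda$ is good for every $\lambda \ne 0$.
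\end{claim}

\begin{subproof}
By Markov's inequality, the atoms that are not good have total measure at most $\delta/\gamma = \alpha\mu(U)/p$. Since $A^{(c)}$ has density $2\alpha$ on $U$, the rich atoms in $U$ have total measure at least $\alpha\mu(U)$.

Consider the pairs $(x,z)$ such that $x \in b$, and $x+\lambda(z-x) \in U$ for all $\lambda$. We apply Lemma \ref{count} to the factor $\Gamma_0$ and the constant line of atoms $(U, \dotsc, U)$, with $0$ in place of $j$ and $b$ in place of $Q$. It shows that these pairs have positive measure. It also shows that, for $\lambda \ne 0$ and $Y \subseteq U$, the proportion of them with $x+\lambda(z-x) \in Y$ is $\mu(Y)/\mu(U)$. So $z$ is in a rich atom for a proportion at least $\alpha$ of the pairs. The proportion for which some $x+\lambda(z-x)$ with $\lambda \ne 0$ is in an atom that is not good is at most $(p-1)\alpha/p$, which is less than $\alpha$. Hence some pair gives the required line.
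\end{subproof}

Let $\sigma_1 = c$. For each $\lambda \notin \{0,1\}$, choose $\sigma_\lambda \in \{0,1\}$ so that $A^{(\sigma_\lambda)}$ has density at least $1/2$ on $a_\lambda$. Thus $A^{(\sigma_\lambda)}$ has density at least $\alpha$ on $a_\lambda$ for all $\lambda \ne 0$. For a function $\phi \colon G \to [0,1]$, define
\[ \Lambda(\phi) = \bE_{X,z}\, 1_Q(X) \prod_{v \in \bF^j}\ \prod_{\lambda \ne 0} \big(1_{a_\lambda} \phi^{(\sigma_\lambda)}\big)\big(\ell_{v,\lambda}(X,z)\big). \]
The double product has $m$ terms.

\begin{claim}\label{lower}
$\Lambda(g) \ge \tfrac12 \alpha^m |\Gamma|^{-p^{j+1}} \mu(Q)$.
\end{claim}

\begin{subproof}
Let $W$ and $\kappa$ be as in Lemma \ref{count}, for $\Gamma$, $Q$ and the line in \ref{line}. For $X \in Q$, the product of the $m$ indicator functions in $\Lambda(g)$ equals $W(X,z)$. Since $g$ and $f_\Gamma$ take values in $[0,1]$, we have
\[ \prod_{v,\, \lambda \ne 0} g^{(\sigma_\lambda)}(\ell_{v,\lambda}) \ge \prod_{v,\, \lambda \ne 0} (f_\Gamma)^{(\sigma_\lambda)}(\ell_{v,\lambda}) - \sum_{v,\, \lambda \ne 0} |g-f_\Gamma|(\ell_{v,\lambda}). \]
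Where $W = 1$, the product on the right is a constant whose limit is at least $\alpha^m$. Multiply by $1_QW$ and average. As the atoms $a_\lambda$ with $\lambda \ne 0$ are good, Lemma \ref{count} gives $\Lambda(g) \ge (\alpha^m - m\gamma)\kappa\mu(Q)$. The claim follows from the choice of $\gamma$.
\end{subproof}

\begin{claim}\label{close}
$|\Lambda(f) - \Lambda(g)| \le m\sqrt{\eta}$.
\end{claim}

\begin{subproof}
Replace $f$ by $g$ in one term of the product at a time. This writes $\Lambda(f)-\Lambda(g)$ as a sum of $m$ expressions of the form
\[ \bE_{X,z}\, 1_Q(X) \prod_{v,\, \lambda \ne 0} \psi_{v,\lambda}(\ell_{v,\lambda}(X,z)), \]
where each $\psi_{v,\lambda}$ takes values in $[-1,1]$, and one of them is $\pm 1_{a_\lambda}(f-g)$. By (\ref{atom}), the triangle inequality, and the fact that $\Gamma$ has degree at most $d$, this last function has $U^{d+1}$ norm at most $\eta$. By the Cauchy--Schwarz inequality in $X$, the square of the expression is at most
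\[ \bE_{X,z,z'} \prod_{v,\, \lambda \ne 0} \psi_{v,\lambda}(\ell_{v,\lambda}(X,z))\, \psi_{v,\lambda}(\ell_{v,\lambda}(X,z')). \]
The $2m$ affine combinations here are distinct, because $\lambda \ne 0$. Their coefficients sum to $1$, so none is a multiple of another. Since $2m-1 \le d+1$, Theorem \ref{vonneumann} bounds this average by $\eta$.
\end{subproof}

By \ref{lower}, \ref{close} and (\ref{eta}), we have $\Lambda(f) > 0$. Every tuple $(X,z)$ that is counted by $\Lambda(f)$ lies in $U$, and shows the set
\[ N = \{(v,0) : v \in N'\} \cup \{(v,\lambda) : v \in \bF^j,\ \lambda \ne 0,\ \sigma_\lambda = 1\}. \]
This set is layered. Since $\sigma_1 = c_{j+1}$, its type is $(c_0, \dotsc, c_{j+1})$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
If $G$ is tame, then we apply Lemma \ref{refine} to a factor that witnesses this. The atoms of the resulting uniform factor have positive measure, so the first outcome holds.

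Otherwise $G$ is a wild atom of the trivial factor, which is uniform. By Lemma \ref{expand}, for each type there is a layered set $N \subseteq \bF^k$ of that type that is shown by a set of tuples of positive measure. As $n_\nu \to \infty$, the affinely dependent tuples have measure zero. So $N$ is shown by a tuple $X$ for which $v \mapsto X(v)$ is injective, and hence $A$ induces $N$.
\end{proof}

\section{The main results}

We now return to finite sets, and prove the theorems of the introduction. We begin with the binary case.

\begin{proof}[Proof of Theorem \ref{holes}]
Suppose that the theorem fails for $k$ and $\alpha$. Then there are sets $A_\nu \subseteq \bF_2^{n_\nu}$ whose densities tend to $\alpha$, each of which fails to induce some nested subset of $\bF_2^k$. After passing to a subsequence, we may assume that this is always the same set $N$, and after a change of coordinates, that $N$ is layered. Since $\alpha$ is not a dyadic rational, we have $n_\nu \to \infty$.

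Apply Theorem \ref{dichotomy} to $A = (A_\nu)$. The second outcome does not hold, because $N$ is the only layered set of its type. So there is a uniform factor $\Gamma$ such that $A$ has density $0$ or $1$ on every atom. Each atom has measure $1/|\Gamma|$, so $\alpha = \mu(A)$ is an integer multiple of $1/|\Gamma|$. As $|\Gamma|$ is a power of $2$, this is a contradiction.
\end{proof}

Our main theorem follows, and we restate it together with its consequence for Conjecture \ref{knconj}.

\begin{theorem}
Let $N \subseteq \bF_2^k$. If $N$ is nested, then $\rho(n;N) \to 1$ as $n \to \infty$, and otherwise $\rho(n;N) = 0$ for all $n$. In particular, $\rho(n;k,t) \to 1$ for all $0 \le t \le 2^k$.
\end{theorem}

\begin{proof}
By Lemma \ref{nested}, the space $\bF_2^n$ has a nested subset of every size from $0$ to $2^n$, and these sets induce only nested sets. So $\rho(n;N) = 0$ if $N$ is not nested.

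Suppose that $N$ is nested, and let $\varepsilon > 0$. The dyadic rationals are countable, so they are contained in an open set $O$ of Lebesgue measure less than $\varepsilon$. Theorem \ref{holes} gives an open interval around each point of the compact set $[0,1] \del O$, and finitely many of these intervals cover it. Let $J$ be the part of their union that lies in $[0,1]$. Every subset of $\bF_2^n$ whose density is in $J$ induces $N$. Since $J$ is a fixed finite union of intervals and has measure at least $1-\varepsilon$, it contains at least $(1-\varepsilon)2^n - O(1)$ of the numbers $m/2^n$. Hence $\liminf \rho(n;N) \ge 1-\varepsilon$. As $\rho(n;N) \le 1+2^{-n}$, the limit is $1$.

For the last statement, choose a nested set $N \subseteq \bF_2^k$ of size $t$. Then $\rho(n;N) \le \rho(n;k,t) \le 1+2^{-n}$.
\end{proof}

Next we prove the structure theorem, for an arbitrary prime $p$.

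\begin{proof}[Proof of Theorem \ref{structure}]
Suppose that (\ref{s1}) holds for $k$, where we may assume that $k \ge 1$. Let $K$ be as in Lemma \ref{staircase}, and let $d = 2p^K$. If (\ref{s2}) fails for this $d$ and some function $\eta$, then for each $\nu$ there is a set $A_\nu \subseteq \bF^{n_\nu}$ in $\cP$ that has no suitable factor of order at most $\nu$. The factor of all polynomials of degree at most $1$ is $0$-uniform, and its atoms are single points. It follows that $p^{n_\nu} > \nu$, so $n_\nu \to \infty$.

Apply Theorem \ref{dichotomy} to $(A_\nu)$, with $K$ in place of $k$. The second outcome is excluded by Lemma \ref{staircase}, since $\cP$ is hereditary. The first outcome gives a factor of fixed order that is suitable for $A_\nu$ for most $\nu$. This is a contradiction, so (\ref{s2}) holds.

Conversely, suppose that (\ref{s1}) fails and (\ref{s2}) holds. Let $C$ be given by (\ref{s2}) for the function $\eta(c) = 1/(4p^2c)$. Choose a staircase $A \subseteq \bF^n$ in $\cP$ with $n \ge \log_p C + 2$, and let $\Gamma$ be the factor given for $A$. Write $c = |\Gamma|$, and abbreviate $\eta(c)$ to $\eta$.

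The members of $\Gamma$ of degree at most $1$ are additive, and form a subgroup $\Gamma_1$. Their common kernel $V$ is a subspace of index $|\Gamma_1|$, so $\dim V \ge 2$. Let $i \ge 2$ be the last position in which some vector of $V$ is nonzero. Let $B = e_{i-1}+V$, and let $a$ be an atom of $\Gamma$ contained in $B$.

\begin{claim}\label{flat}
Every flat $Y \subseteq B$ satisfies $\left| \frac{|a \cap Y|}{p^n} - \frac{|Y|}{c|B|} \right| \le \eta$.
\end{claim}

\begin{subproof}
Multiply (\ref{atom}) by $1_Y$ and average. The terms with $R \in \Gamma_1$ are equal to $1$ on $B$, so together they contribute $|\Gamma_1||Y|/(cp^n) = |Y|/(c|B|)$. Now let $R \notin \Gamma_1$. The function $1_Y$ is an average of functions $e(L + \theta)$, with $L$ of degree at most $1$ and $\theta$ constant. Since $\deg R \ge 2$, we have $|\bE\, e(R+L)| \le \|e(R)\|_{U^{\deg R}} \le \eta$. So these terms contribute at most $\eta$ in total.
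\end{subproof}

For $u,v \in \bF$, let $B_{u,v} = \{x \in B : x_i = u,\ x_{i-1} = v\}$. When this set is nonempty, it is a flat of size at least $|B|/p^2$, and \ref{flat} shows that its density on $a$ is at least
\[ \frac{1/(p^2c) - \eta}{1/c + \eta} \ge \frac{3}{5p^2} > \eta. \]
On $B$, the coordinates after the $i$th vanish and $x_i$ takes every value; moreover $e_{i-1} \in B_{0,1}$. Therefore one of the nonempty sets $B_{u,v}$ is contained in $A$, and another is disjoint from $A$. (For a staircase of the first kind, use $u=1$ and $(u,v) = (0,1)$. For the second kind, use some $u \in S$ and some nonzero $u \notin S$.) So the density of $A$ on $a$ lies strictly between $\eta$ and $1-\eta$, contrary to the choice of $\Gamma$.
\end{proof}

Although Theorem \ref{structure} holds for all primes, Conjecture \ref{knconj} is special to the binary field. Our last result shows that over any other field, most sizes can be exceptional.

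\begin{proposition}\label{larger}
Let $q \ge 3$ be a prime power, let $t = (q-1)q^2+q+1$, and let $n \ge 3$. For every integer $m$ with $0 \le m < (q-1)q^{n-1}$, there is an $m$-element subset of $\bF_q^n$ with no $[3,t]$-flat.
\end{proposition}

\begin{proof}
Write $m = r + (q-1)\sum_{s=1}^{n-1} b_s q^{s-1}$, with $0 \le r \le q-2$ and $0 \le b_s \le q-1$. Each of $r, b_1, \dotsc, b_{n-1}$ is a sum of $q-1$ numbers from $\{0,1\}$. So by Lemma \ref{nested}, the number $m$ is the sum of the sizes of $q-1$ nested subsets of $\bF_q^{n-1}$. Partition $\bF_q^n$ into $q$ parallel hyperplanes. Place these sets in $q-1$ of them, leave the last one empty, and let $A$ be the union.

A $3$-flat that lies in none of these hyperplanes meets each of them in $q^2$ points, so it contains at most $(q-1)q^2 < t$ points of $A$. Any other $3$-flat meets $A$ in a nested set, whose size is $c_0 + (q-1)(c_1 + c_2q + c_3q^2)$ for some $c_0, \dotsc, c_3 \in \{0,1\}$. If $c_3 = 0$, this is at most $q^2 < t$. If $c_3 = 1$, then it exceeds $(q-1)q^2$ either by at most $q$, or by at least $q(q-1) > q+1$. So it is never equal to $t$.
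\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bfhhl}
A. Bhattacharyya, E. Fischer, H. Hatami, P. Hatami, S. Lovett,
Every locally characterized affine-invariant property is testable,
Proc. 45th ACM Symposium on Theory of Computing (2013), 429--436; full version arXiv:1212.3849.

\item\label{cpt}
G. Conant, A. Pillay, C. Terry,
A group version of stable regularity,
Math. Proc. Cambridge Philos. Soc. 168 (2020), 405--413.

\item\label{efrs}
P. Erd\H{o}s, Z. F\"uredi, B. L. Rothschild, V. T. S\'os,
Induced subgraphs of given sizes,
Discrete Math. 200 (1999), 61--77.

\item\label{ftz}
J. Fox, J. Tidor, Y. Zhao,
Induced arithmetic removal: complexity 1 patterns over finite fields,
Israel J. Math. 248 (2022), 1--38.

\item\label{gs}
B. Green, T. Sanders,
Fourier uniformity on subspaces,
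arXiv preprint.

\item\label{gt}
B. Green, T. Tao,
Linear equations in primes,
Ann. of Math. 171 (2010), 1753--1850.

\item\label{kovacs}
B. Kov\'acs,
Code-based $[3,1]$-avoiders in finite affine spaces $\mathrm{AG}(n,2)$,
arXiv:2505.24072 (2025).

\item\label{kn}
B. Kov\'acs, Z. L. Nagy,
Avoiding intersections of given size in finite affine spaces $\mathrm{AG}(n,2)$,
J. Combin. Theory Ser. A 209 (2025); arXiv:2305.05632.

\item\label{kn2}
B. Kov\'acs, Z. L. Nagy,
Cardinalities of the total number of independent sets,
arXiv:2505.24794 (2025).

\item\label{lovett}
S. Lovett,
Holes in generalized Reed--Muller codes,
IEEE Trans. Inform. Theory 56 (2010), 2583--2586; arXiv:0904.0811.

\item\label{nn}
P. Nelson, K. Nomoto,
The structure of $I_4$-free and triangle-free binary matroids,
arXiv preprint (2020).

\item\label{tz}
T. Tao, T. Ziegler,
The inverse conjecture for the Gowers norm over finite fields in low characteristic,
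Ann. Comb. 16 (2012), 121--188.

\item\label{tw}
C. Terry, J. Wolf,
Stable arithmetic regularity in the finite field model,
Bull. Lond. Math. Soc. 51 (2019), 70--88.

\item\label{tw2}
C. Terry, J. Wolf,
Higher-order generalizations of stability and arithmetic regularity,
arXiv:2111.01739.

\end{list}

\end{document}
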